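# Polynomial size bounds and integrality for the invariants of semisimple Hopf algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $H$ be a semisimple Hopf algebra of dimension $n$ over an algebraically closed field $K$ of characteristic zero. Put $A=\operatorname{Aut}_{\rm Hopf}(H)$ and $H^{i,j}=H^{\otimes i}\otimes (H^*)^{\otimes j}$. Let $\ell\in H$ and $\lambda\in H^*$ be the integrals with $\epsilon(\ell)=\lambda(1)=n$.

Following Meir [M], form a *basic invariant* in $H^{i,j}$ as follows. Start with $\ell^{\otimes a}\otimes\lambda^{\otimes b}$, comultiply to obtain a tensor in $H^{k+i,k+j}$, permute its factors, and contract $k$ pairs. We call $2k+i+j$ its *size*. The invariant is *scalar* if $i=j=0$.

A *Hopf order* is a full lattice closed under all the Hopf operations.

**Previous results.** The best general results known to me are the following.

1. The scalar basic invariants determine $H$ (Datt–Kodiyalam–Sunder [DKS]; also [M, Theorem 1.1]). Derksen's general degree bound [D] shows that size $n^{O(n^2)}$ suffices. The same computation is written out for Lie algebras in [KR].
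2. The basic invariants span $(H^{i,j})^A$ [M, Theorem 1.5]. The proof uses Tannaka reconstruction and gives no bound on their size.
3. There are finitely many Hopf orders over a given number ring [M, Theorem 1.8]. The proof involves uncontrolled denominators depending on $H$.
4. If all scalar basic invariants are algebraic integers, then $H$ satisfies Kaplansky's sixth conjecture [M, Theorem 1.9]. Larson [La] deduced the same conclusion from the existence of a Hopf order over a number ring. Such orders need not exist [CM1, CCM], and existence is known for particular families [CM2].

**New results.** We strengthen all four statements.

**Theorem 1.** There is an absolute constant $C$ with the following properties.

(a) If a semisimple Hopf algebra $H'$ has the same scalar basic invariants of size at most $Cn^2$ as $H$, then $H'\cong H$.

(b) The space $(H^{i,j})^A$ is spanned by basic invariants of size at most $C\big(n^2+n^{5/2}(i+j)\big)$.

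**Theorem 2.** A semisimple Hopf algebra of dimension $n$ over a number field $L$ has at most $n^{28n^2[L:\mathbb Q]}$ Hopf orders over $\mathcal O_L$.

**Theorem 3.** $H$ has a Hopf order over the ring of integers of some number field if and only if all its scalar basic invariants are algebraic integers.

No unitarity or group-theoretical hypothesis is made. I do not claim that the exponents in $n$ are optimal.

The exponential dependence on $[L:\mathbb Q]$ in Theorem 2 is necessary. The group algebra of $\{1,g\}$ has the Hopf order $\mathcal O_L+\mathfrak a^{-1}(g-1)$ for every ideal $\mathfrak a\mid 2$. There are $2^{[L:\mathbb Q]}$ such ideals when $2$ splits completely.

Theorem 3 and Larson's theorem recover [M, Theorem 1.9]. Theorem 3 also shows that the twisted group algebras of [CM1] have non-integral basic invariants, although they satisfy Kaplansky's conjecture.

Sections 3–7 prove Theorem 1. We extend functions on an orbit to polynomials of small degree. This requires an explicit form of rigidity (§3) and, for part (b), a growth estimate (§§4–5). Sections 8 and 9 prove Theorems 2 and 3.

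## 2. Preliminaries

We write $\Delta x=x_1\otimes x_2$. Constants implicit in $O(\cdot)$ are absolute. We use the following known facts.

- $H^*$ is semisimple and $S^2=\mathrm{id}$. Conversely, a finite-dimensional Hopf algebra with $S^2=\mathrm{id}$ in characteristic zero is semisimple [LR].
- A semisimple and cosemisimple Hopf algebra has finitely many automorphisms, in any characteristic ([R]; [EG1, Corollary 1.3]).
- There is $r\ge1$ such that $S(x)=x_1\cdots x_r$ for all $x$ [EG2].
- $H$ is defined over a number field [M, §5].
- $\lambda$ and $\ell$ are the regular characters of $H$ and $H^*$, and $\lambda(\ell)=n$ [M, §2].

Write $H=\bigoplus_s M_{d_s}(K)$, with matrix units $E^s_{ab}$. By [M, §2],
$$e=e'\otimes e'':=\tfrac1n\,\ell_1\otimes S\ell_2=\sum_s d_s^{-1}\sum_{a,b}E^s_{ab}\otimes E^s_{ba}.$$
Thus $e$ depends only on the multiplication $m$, and
$$e'e''=1,\qquad xe'\otimes e''=e'\otimes e''x,\qquad \lambda(xe')e''=x. \tag{1}$$

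A *diagram* is a tensor built from copies of $\mathrm{id},m,\Delta,1,\epsilon,S$ by tensor products, permutations and contractions. It is *closed* if it is a scalar. Since $\lambda$ and $\ell$ are partial traces of $m$ and $\Delta$, every basic invariant is a diagram in $m$ and $\Delta$ alone. A *formula* is a fixed integer combination of diagrams, independent of $H$ and $n$. For example, $n=\lambda(\ell)$ and $ne$ are formulas.

**Lemma 4.** (a) A diagram with $s$ factors equals $n^{-2s}$ times a basic invariant of size at most $9s$, whose shape does not depend on $H$. In particular, for fixed $n$, the maps $1,\epsilon,S$ are polynomials of degree $O(1)$ in $(m,\Delta)$.

(b) The $GL_n$-orbits of $(m,\Delta,1,\epsilon,S)$ and of $(m,\Delta)$ are closed.

*Proof.* (a) By (1), $nS(x)=\lambda(x\ell_1)\ell_2$, a basic invariant of size 4. Similarly,
$$nS(xy)=\lambda(xy\ell_1)\ell_2,\qquad n\Delta(Sx)=\lambda(x\ell_1)\ell_2\otimes\ell_3,$$
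$$n1=\lambda(\ell_1)\ell_2,\qquad n\epsilon=\lambda_1(\ell)\lambda_2.$$
Composing with $nS$ or multiplying by $\lambda(\ell)$ expresses $n^2$ times each of the six maps as a basic invariant of size at most 9.

(b) The Hopf structures with $S^2=\mathrm{id}$ form a closed set on which all stabilizers are finite. Its orbits have equal dimension, so they are closed. The statement for $(m,\Delta)$ follows by (a). ∎

## 3. An explicit form of rigidity

Let $F$ be the polynomial map whose vanishing expresses associativity, compatibility and coassociativity:
$$F(\mu,\delta)=\big(\mu(1\otimes\mu)-\mu(\mu\otimes1),\ \ \delta\mu-(\mu\otimes\mu)(23)(\delta\otimes\delta),\ \ (\delta\otimes1)\delta-(1\otimes\delta)\delta\big).$$
Let $F'$ be its derivative at $(m,\Delta)$. The infinitesimal action of $\xi\in\operatorname{End}H$ on $(m,\Delta)$ is $\partial\xi=(\partial_m\xi,\partial_\Delta\xi)$, where
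$$\partial_m\xi=\xi m-m(\xi\otimes1+1\otimes\xi),\qquad \partial_\Delta\xi=(\xi\otimes1+1\otimes\xi)\Delta-\Delta\xi .$$
We have $F'\partial=0$. The next lemma makes Ştefan's vanishing theorem [St] explicit. It uses the partial-trace idea from Ocneanu rigidity [ENO].

**Lemma 5.** There are linear maps $h_1,\dots,h_4$, given by formulas, such that:

(a) $n^3z=\partial h_1z+h_2F'z$ for every $z=(\phi,\psi)\in H^{1,2}\oplus H^{2,1}$;

(b) for every $\xi$, the map $\xi+n^{-1}h_3\partial_m\xi$ is a derivation and $\xi+n^{-1}h_4\partial_\Delta\xi$ is a coderivation.

*Proof.* (a) Write $u\equiv_k v$ if $n^k(u-v)$ is a formula applied to $F'z$.

The first component of $F'z$ is
$$x\phi(y,w)-\phi(xy,w)+\phi(x,yw)-\phi(x,y)w.$$
Put $x=e''$ and multiply on the left by $e'$. By (1), this gives $\phi+\partial_m\xi\equiv_1 0$ for $\xi(y)=e'\phi(e'',y)$. With $\psi'=\psi+\partial_\Delta\xi$, we therefore have
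$$z\equiv_1-\partial\xi+(0,\psi'),\qquad F'(0,\psi')\equiv_10 .$$

The second component of the last relation says $\psi'(xy)\equiv_1\psi'(x)\Delta y+\Delta x\,\psi'(y)$. Put $x=e''$ and multiply on the left by $\Delta e'$. This gives
$$\psi'(y)\equiv_2[\Delta y,J],\qquad J=\Delta(e')\psi'(e'').$$
The third component now gives $[\Delta^2y,\Phi]\equiv_20$, where $\Delta^2y=y_1\otimes y_2\otimes y_3$ and
$$\Phi=1\otimes J-(\Delta\otimes \mathrm{id})J+(\mathrm{id}\otimes\Delta)J-J\otimes1 .$$

Let $t=n^{-1}\lambda\otimes\mathrm{id}\otimes\mathrm{id}$. Since $\lambda$ is a trace and $y_2S(y_1)=\epsilon(y)1$,
$$[\Delta y,t\Phi]=t\big((Sy_1\otimes1\otimes1)[\Delta^2y_2,\Phi]\big)\equiv_30 .$$
Since $\lambda$ is an integral, $t\Phi=J-1\otimes c+\Delta c-c\otimes1$ for $c=(n^{-1}\lambda\otimes\mathrm{id})J$. Hence $\psi'\equiv_3\partial_\Delta\zeta$, where $\zeta(y)=[y,c]$. As $\partial_m\zeta=0$, we obtain $z\equiv_3\partial(\zeta-\xi)$. Take $h_1z=n^3(\zeta-\xi)$.

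(b) By (1), $\xi(y)+e'(\partial_m\xi)(e'',y)=[y,e'\xi(e'')]$. The second assertion is dual. ∎

## 4. Ideals and coideals

Fix a subspace $U\subseteq H$ with $\Delta U\subseteq U\otimes H$, that is, a right coideal. Call a one-sided ideal $I$ *tight* if $\dim(I\cap U)=\dim I\cdot\dim U/n$.

**Proposition 6.** (a) Every right ideal satisfies $\dim(I\cap U)\le\dim I\cdot\dim U/n$.

(b) If $I\subseteq I'$ are tight right ideals, then $I'=I\oplus I''$ for a tight right ideal $I''$.

Both statements also hold for left ideals.

Part (a) is an uncertainty principle; see [BWZ, ZZ] for related inequalities. The essential point for us is the equality case (b). The proof combines a Harder–Narasimhan argument with Linchenko's trace argument [Li].

*Proof.* The statements for left ideals follow by passing to $H^{\rm op}$.

*Step 1: pairs.* A *pair* is a finite-dimensional right $H$-module $M$ with a subspace $U_M$. Morphisms are module maps respecting these subspaces. For a submodule $N$ put
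$$\sigma(N)=\dim(N\cap U_M)-\tfrac{\dim U}{n}\dim N .$$
Let $s(M)$ be the maximum of $\sigma$, and call the maximizers *optimal*. Since $\sigma(N+N')+\sigma(N\cap N')\ge\sigma(N)+\sigma(N')$, optimal submodules are closed under sums and intersections. For a morphism $\varphi$,
$$\sigma(N)\le\sigma(N\cap\ker\varphi)+\sigma(\varphi N). \tag{2}$$
Thus $s$ is additive on direct sums, and an optimal submodule of $M\oplus M'$ meets $M$ in an optimal submodule of $M$.

*Step 2: coactions.* Let $M$ be a right Hopf module with coaction $x\mapsto x_0\otimes x_1$, and let $U_M$ be a subcomodule. Suppose that a coinvariant vector $w$ lies in some optimal submodule. We claim that the smallest such submodule $N_w$ is a subcomodule.

The map $\theta(x\otimes v)=x_0\otimes vx_1$ on $M\otimes H$ has inverse $x\otimes v\mapsto x_0\otimes vS(x_1)$. It preserves $U_M\otimes H$ and carries the action on the first factor to the diagonal action. So the diagonal pair has maximum $n\,s(M)$, and $N_w\otimes H$ is optimal in it.

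Hence $\theta^{-1}(N_w\otimes H)$ is optimal for the first action. It contains $w\otimes1$, so by Step 1 it contains $N_w\otimes1$. Thus $\theta(N_w\otimes 1)\subseteq N_w\otimes H$, which is the claim.

Take $(M,U_M)=(H,U)$ and $w=0$. The only Hopf submodules of $H$ are $0$ and $H$, and both have $\sigma=0$. This proves (a).

*Step 3: an algebra whose submodules are the tight ideals.* Consider pairs with $s(M)=\sigma(M)=0$. By (2), for morphisms between such pairs, kernels and images of optimal submodules are optimal. So are preimages, because $\varphi^{-1}(N')$ is the projection of the kernel of $M\oplus N'\to M'$, $(x,y)\mapsto\varphi x-y$.

Take $M=\operatorname{End}H$ with $(f\cdot h)(x)=f(x)h$ and $U_M=\operatorname{Hom}(H,U)$. This pair is a sum of $n$ copies of $(H,U)$. Let $\Lambda$ be its smallest optimal submodule containing $\mathrm{id}$. It contains all right multiplications.

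For $g\in\Lambda$, the preimage of $\Lambda$ under $f\mapsto f\circ g$ is optimal and contains $\mathrm{id}$. So $\Lambda$ is an algebra. Using the evaluations $f\mapsto f(x)$ in the same way, every tight right ideal is $\Lambda$-stable. Conversely, each $\Lambda x$ is an image of $\Lambda$ and so is tight. The tight right ideals are therefore exactly the $\Lambda$-submodules of $H$.

*Step 4: $\Lambda$ is semisimple.* For $\alpha\in H^*$ put $T_\alpha(x)=x_1\alpha(x_2)$. Make $M$ a comodule through the $H^*$-action
$$\alpha\cdot f=T_{\alpha_2}\,f\,T_{S\alpha_1}.$$
Since $T_\alpha(xh)=T_{\alpha_1}(x)T_{\alpha_2}(h)$, this makes $M$ a Hopf module. The subspace $U_M$ is a subcomodule, and $\mathrm{id}$ is coinvariant because $S^2=\mathrm{id}$. By Step 2, $\Lambda$ is $H^*$-stable.

In characteristic zero, the radical $\mathfrak r$ of $\Lambda$ is the kernel of the form $\operatorname{tr}_H(fg)$ on $\Lambda$. We have $\operatorname{tr}((\alpha\cdot f)g)=\operatorname{tr}(f(S\alpha\cdot g))$, so $\mathfrak r$ is $H^*$-stable. The identity $T_\alpha f=(\alpha_2\cdot f)T_{\alpha_1}$ then shows that the right ideal $\mathfrak r(H)$ is a Hopf submodule. It is proper because $\mathfrak r$ is nilpotent, so it is zero. Thus $\mathfrak r=0$, and (b) follows. ∎

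## 5. A growth estimate

In §§5–7 we take $K=\mathbb C$. This is enough for Theorem 1, since $H$, $H'$ and the finite group $A$ are defined over $\overline{\mathbb Q}$. Let $\Gamma_1$ and $\Gamma_2$ be the automorphism groups of the algebra $H$ and of the coalgebra $H$. They are reductive, and $\Gamma_1\cap\Gamma_2=A$.

**Proposition 7.** Put $\kappa=9n^{5/2}$. There is a constant $c_H$ such that, for all $\gamma_1\in\Gamma_1$, $\gamma_2\in\Gamma_2$ and $u=\gamma_1\gamma_2^{-1}$,
$$\|\gamma_1^{\pm1}\|\le c_H\,(\|u\|+\|u^{-1}\|)^{\kappa}.$$

We first prove a version for filtrations. For a diagonalizable operator $D$ on $H$ with real spectrum, let $[D]$ be the filtration in which $[D]^t$ is the sum of the eigenspaces with eigenvalue at least $t$. The eigenvalues are its *weights*. All our filtrations have total weight zero.

Any two filtrations $\mathcal F,\mathcal F'$ have a common adapted basis, with weights $w_s,w'_s$. Put
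$$\langle\mathcal F,\mathcal F'\rangle=\sum_s w_sw'_s,\qquad |\mathcal F|=\|w\|_2,\qquad d_p(\mathcal F,\mathcal F')=\|w-w'\|_p\quad(p=2,\infty).$$
These do not depend on the basis, and $d_2$ satisfies the triangle inequality. (It is the metric of the vectorial Tits building; see [BE, §3.1].) Also, $d_\infty\le\rho$ means that $\mathcal F^t\subseteq\mathcal F'^{\,t-\rho}$ and $\mathcal F'^{\,t}\subseteq\mathcal F^{t-\rho}$ for all $t$.

The total weight of the filtration induced on a subspace $U$ is
$$\deg_{\mathcal F}U=\int_{\mathbb R}\Big(\dim(\mathcal F^t\cap U)-\tfrac{\dim U}{n}\dim\mathcal F^t\Big)\,dt .$$
It equals $\operatorname{tr}(D|_U)$ if $\mathcal F=[D]$ and $DU\subseteq U$. Directly from the definitions,
$$|\deg_{\mathcal F}U-\deg_{\mathcal F'}U|\le n\,d_\infty(\mathcal F,\mathcal F'),\qquad \langle\mathcal F,\mathcal F'\rangle=\int_{\mathbb R}\deg_{\mathcal F}(\mathcal F'^{\,t})\,dt. \tag{3}$$

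Call an element of a semisimple algebra *balanced* if in each matrix block it is diagonalizable, with real spectrum and trace zero. Write $l_a,r_a$ for left and right multiplication by $a$, and use a star for transposes.

**Lemma 8.** Let $a\in H$ and $\alpha\in H^*$ be balanced. Put $Z=[l_a-r_a]$ and $Z'=[l^*_\alpha-r^*_\alpha]$. Then $|Z|\le\kappa\, d_\infty(Z,Z')$.

*Proof.* Put $B_1=[l_a]$, $B_2=[-r_a]$ and $Q=[l_\alpha^*]$. Their steps are right ideals, left ideals and right coideals, respectively. We first show that every right coideal $U$ satisfies
$$\deg_ZU\le-n^2(\deg_{B_1}U+\deg_{B_2}U). \tag{4}$$

Let $\mu_k$ be the measure of the set of $t$ for which $B_k^t$ is not tight. By Proposition 6(a), the integrand defining $\deg_{B_k}U$ is at most $-1/n$ on this set, and it is zero elsewhere. So $\mu_k\le-n\deg_{B_k}U$.

Shrink to zero the gaps between consecutive weights that correspond to non-tight steps, and shift the weights to have sum zero. This gives a filtration $B'_k$ by tight ideals with $d_\infty(B_k,B'_k)\le\mu_k$.

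By Proposition 6(b), $B_1'$ is split by a decomposition $H=\bigoplus I_s$ into tight right ideals. Counting dimensions gives $U=\bigoplus(I_s\cap U)$. So $B'_1=[D_1]$ for a left multiplication $D_1$ that preserves $U$, and
$$\operatorname{tr}(D_1|_U)=\tfrac{\dim U}n\operatorname{tr}D_1=0.$$
Likewise $B'_2=[D_2]$ for a right multiplication with the same properties. Hence $\deg_{[D_1+D_2]}U=0$.

For commuting operators, $[D_1+D_2]^t=\sum_s[D_1]^s\cap[D_2]^{t-s}$. The same formula expresses $Z$ through $B_1$ and $B_2$. Therefore $d_\infty(Z,[D_1+D_2])\le\mu_1+\mu_2$, and (3) gives (4). Integrating (4) over the steps of $Q$ gives
$$\langle Z,Q\rangle\le-n^2\big(\langle B_1,Q\rangle+\langle B_2,Q\rangle\big). \tag{5}$$

Put $z=|Z|$, $z'=|Z'|$ and $\delta=d_2(Z,Z')$, so that $|z-z'|\le\delta$. Since $\delta\le\sqrt n\,d_\infty(Z,Z')$, it suffices to prove $z\le9n^2\delta$. We may assume $z'>\delta$, so that $z\le 2z'$.

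Balancedness gives $\operatorname{tr}(l_ar_a)=0$ and $\operatorname{tr}l_a^2=\operatorname{tr}r_a^2$, and similarly for $\alpha$. Writing $\frac12Z$ for $Z$ with its weights halved, we get
$$|B_k|^2=\tfrac{z^2}2,\quad d_2(B_k,\tfrac12Z)=\tfrac z2,\quad |Q|^2=d_2(Q,Z')^2=\tfrac{z'^2}2,\quad d_2(Q,\tfrac12Z')=\tfrac{z'}2 .$$
The triangle inequality gives $d_2(B_k,Q)\le(z+z'+\delta)/2$. Since $z^2+z'^2\ge(z+z')^2/2$, it follows that
$$-2\langle B_k,Q\rangle\le\tfrac14\big((z+z'+\delta)^2-(z+z')^2\big)\le2z'\delta .$$
The triangle inequality also gives $d_2(Z,Q)\le\delta+z'/\sqrt2$, so
$$2\langle Z,Q\rangle\ge(z'-\delta)^2+\tfrac12z'^2-(\delta+z'/\sqrt2)^2\ge z'^2-4z'\delta .$$
Now (5) yields $z'\le(4n^2+4)\delta$. Hence $z\le(4n^2+5)\delta\le9n^2\delta$. ∎

*Proof of Proposition 7.* Let $\Gamma=\Gamma_1\times\Gamma_2$ act on $(\operatorname{End}H)^2$ by
$$\gamma\cdot(u,u')=(\gamma_1u\gamma_2^{-1},\ \gamma_2u'\gamma_1^{-1}).$$
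Fix matrix units in $H$ and $H^*$. By the Cartan decomposition, $\gamma=k''\exp(-D_1,-D_2)\,k'$ with $k',k''$ in a fixed compact subgroup $\mathcal K$. Here $D_1=l_a-r_a$ and $D_2=l_\alpha^*-r_\alpha^*$, with $a,\alpha$ balanced and diagonal. In the coordinates given by the matrix units, the middle factor multiplies each coordinate by the exponential of a real linear form in $(a,\alpha)$.

Fix $k=(k_1,k_2)\in\mathcal K$. Let $\rho$ be the largest value of these linear forms among the nonzero coordinates of $k\cdot(1,1)$. By the description of $d_\infty$ above,
$$d_\infty\big([k_1^{-1}D_1k_1],[k_2^{-1}D_2k_2]\big)\le\rho .$$
Automorphisms preserve balancedness. So by Lemma 8, all eigenvalues of $D_1$ have absolute value at most $\kappa\rho$. Thus $\|\gamma_1^{\pm1}\|$ is at most a constant times $\exp(\kappa\rho)$.

For $k'$ in a neighbourhood of $k$, the coordinates just used stay bounded away from zero. For such $k'$, the norm $\|\gamma\cdot(1,1)\|$ is at least a positive constant times $\exp\rho$, uniformly in $(a,\alpha)$. Finitely many such neighbourhoods cover $\mathcal K$. ∎

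## 6. An interpolation lemma

A function on a subset of $\mathbb C^N$ has *growth at most $\nu$* if it is bounded by a constant times $(1+\|x\|)^\nu$. The next proof uses the classical trace formula with Bézoutians, as in effective Nullstellensatz arguments such as [SS].

**Lemma 9.** Let $X\subseteq\mathbb C^N$ be a smooth closed subvariety of pure codimension $r$. Let $G:\mathbb C^N\to\mathbb C^{N'}$ be a polynomial map of degree at most $d$ that vanishes on $X$. Suppose that $h:X\to\operatorname{Hom}(\mathbb C^{N'},\mathbb C^N)$ is regular, has growth at most $c\ge0$, and satisfies
$$v-h(x)\,dG_x(v)\in T_xX\qquad(x\in X,\ v\in\mathbb C^N).$$
Then every regular function $f$ on $X$ of growth at most $\nu\ge0$ extends to a polynomial of degree at most $\nu+r(c+d-1)$ that vanishes on $G^{-1}(0)\setminus X$.

*Proof.* Choose generic linear coordinates, so that each $r$-dimensional coordinate subspace meets the asymptotic cone of $X$ only at $0$.

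The operator $h\,dG$ is a projection with kernel $T_xX$, so it has rank $r$. By the Cauchy–Binet formula,
$$1=\operatorname{tr}\textstyle\bigwedge^r(h\,dG)=\sum_{|I|=|J|=r}\det h_{IJ}\,\det(dG)_{JI}\quad\text{on }X.$$
It therefore suffices to extend $g\det(dG)_{JI}$, where $g=f\det h_{IJ}$ has growth at most $\nu+rc$.

Write $x=(t,y)$, where $y$ consists of the coordinates in $I$. By the choice of coordinates, $\|y\|\le\mathrm{const}\cdot(1+\|t\|)$ on $X$. So the projection $t:X\to\mathbb C^{N-r}$ is finite. It is flat because $X$ is smooth of pure dimension $N-r$. Write
$$G_J(t,y)-G_J(t,y')=B(t,y,y')(y-y'),$$
where $B$ is a polynomial matrix of degree at most $d-1$ with $B(t,y,y)=(dG)_{JI}$. Define
$$P(t,y)=\sum_{y':\,(t,y')\in X}g(t,y')\det B(t,y,y'),$$
counting the points of the fibre with multiplicity. Its coefficients in $y$ are traces from $\mathbb C[X]$ to $\mathbb C[t]$, so $P$ is a polynomial. Its growth, and hence its degree, is at most $\nu+rc+r(d-1)$.

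If $G(t,y)=0$, then $B(t,y,y')(y-y')=0$ in every term, so the terms with $y'\ne y$ vanish. Thus $P=0$ on $G^{-1}(0)\setminus X$. Also $P=g\det(dG)_{JI}$ at the points of $X$ of multiplicity one, and these are dense in $X$. ∎

## 7. Proof of Theorem 1

We first count the cost of Meir's symmetrization argument [M, §5].

**Lemma 10.** Every $\Gamma_1$-invariant tensor with $k$ legs is a linear combination of contractions of $O(k+n^2)$ copies of $\mathrm{id},m,1,e$. The dual statement holds for $\Gamma_2$.

*Proof.* The form $\lambda(xy)$ and its inverse $e$ identify $H$ with $H^*$. So it suffices to treat $k$-linear forms. Let $1_s$ be the primitive central idempotents.

Apply the first fundamental theorem for matrix invariants to each block, and average over the permutations of blocks of equal size. This shows that the invariant forms are spanned by
$$\lambda^{\otimes b}\big(p_\Omega\cdot(w_1\otimes\dots\otimes w_b)\big),\qquad p_\Omega=\sum_{(s_1,\dots,s_b)\in\Omega}1_{s_1}\otimes\dots\otimes1_{s_b}.$$
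Here $b\le k$, the words $w_1,\dots,w_b$ together use each variable once, and $\Omega$ is an orbit of index tuples. Such an orbit is specified by a partition of the $b$ positions into at most $n$ classes of equal indices, and a matrix size for each class.

Applying $x\mapsto e'xe''$ to one leg of $e$ gives $c=\sum_sd_s^{-2}1_s\otimes1_s$, and $m(c)=\sum_sd_s^{-2}1_s$. Up to a nonzero scalar, $p_\Omega$ is the product of the following factors:

- at most $b$ copies of $c$, which force equal indices within each class;
- for each class, a polynomial in $m(c)$ of degree less than $n$, which selects its matrix size;
- for each two classes with the same matrix size $d$, a factor $1\otimes 1-d^2c$, which forces different indices.

Every term in the expanded product uses $O(b+n^2)$ tensors. ∎

**The orbit.** For $u\in GL(H)$ put $\Delta_u=(u\otimes u)\Delta u^{-1}$ and $H_u=(H,m,\Delta_u)$. On $(\operatorname{End}H)^2=\mathbb C^{2n^2}$ define
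$$G(u,u')=\big(uu'-1,\ F(m,(u\otimes u)\Delta u')\big).$$
This map has degree at most 6, and its zero set is $\Gamma$-stable. Let
$$X=\Gamma\cdot(1,1)=\{(u,u^{-1}):H_u\cong H\}.$$
Being an orbit, $X$ is smooth and equidimensional. It is closed by Lemma 4(b).

**The hypothesis of Lemma 9.** Let $v=(\dot u,\dot u')$ be a vector at $(u,u')\in X$. Put $\eta=\dot uu'$ and $\rho=\dot uu'+u\dot u'$. With $F'$ and $\partial$ taken for $H_u$,
$$v=(\eta u,\ u'(\rho-\eta)),\qquad dG(v)=\big(\rho,\ F'(0,\partial_\Delta\eta+\Delta_u\rho)\big).$$
Write $\equiv$ for equality up to a linear function of $dG(v)$ whose coefficients are polynomials of degree $O(1)$ in $(u,u')$. By Lemma 4(a), every formula evaluated on $H_u$ is such a polynomial.

We have $\rho\equiv0$, and hence $F'(0,\partial_\Delta\eta)\equiv0$. Lemma 5(a) gives $\xi$ with $\partial_m\xi\equiv0$ and $\partial_\Delta(\eta-\xi)\equiv0$. Lemma 5(b) then gives $\eta\equiv\xi_0+\zeta_0$, where $\xi_0$ is a derivation and $\zeta_0$ is a coderivation of $H_u$. Therefore
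$$v\equiv\big((\xi_0+\zeta_0)u,\ -u'(\xi_0+\zeta_0)\big).$$
The right side is tangent to the curve in $X$ with first coordinate $\exp(t\xi_0)\exp(t\zeta_0)u$. So Lemma 9 applies with $c=O(1)$ and $r\le2n^2$.

**From polynomials to basic invariants.** Let $w\in(H^{i,j})^A$. The stabilizer of $(1,1)$ is the diagonal copy of $A$. Hence $f(\gamma\cdot(1,1))=\gamma_1w$ defines a regular equivariant map $X\to H^{i,j}$. By Proposition 7, it has growth at most $\kappa(i+j)$.

Apply Lemma 9 to each coordinate of $f$ and average over the reductive group $\Gamma$. We obtain an equivariant polynomial map $P$ with
$$P(1,1)=w,\qquad P=0\ \text{ on }G^{-1}(0)\setminus X,\qquad \deg P\le\kappa(i+j)+O(n^2).$$

The part of $P$ of bidegree $(a,b)$ is the contraction of $u^{\otimes a}\otimes u'^{\otimes b}$ with an element of
$$(H^{b+i,\,a+j})^{\Gamma_1}\otimes(H^{a,b})^{\Gamma_2}.$$
Expand both factors by Lemma 10. When $u'=u^{-1}$, contracting the second factor with the copies of $u$ and $u'$ replaces the coalgebra $(H,\Delta)$ by $(H,\Delta_u)$. Now $ne$ and its dual are diagrams, so Lemma 4(a) gives a fixed linear combination $R$ of basic invariants of size $O(n^2+\kappa(i+j))$ such that
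$$P(u,u^{-1})=R(H_u)\quad\text{whenever $H_u$ is a Hopf algebra.} \tag{6}$$
Taking $u=1$ proves (b).

For (a), the invariant $\lambda(\ell)$ first shows that $\dim H'=n$. With $c$ as in Lemma 10, the numbers $\lambda(m(c)^t)=\sum_sd_s^{2-2t}$ for $0\le t<n$ are determined by invariants of size $O(n)$. They determine the multiset of the $d_s$, by Vandermonde's determinant. The same holds for the dual.

So $H'$ is isomorphic to $H$ as an algebra and, separately, as a coalgebra. Hence $H'\cong H_u$ for some $u$. Apply (6) with $i=j=0$ and $w=1$:
$$P(u,u^{-1})=R(H')=R(H)=1.$$
Since $G(u,u^{-1})=0$, this forces $(u,u^{-1})\in X$. Thus $H'\cong H$. ∎

## 8. Proof of Theorem 2

A lattice is determined by its completions, so we count locally. Let $\mathcal O$ be the completion of $\mathcal O_L$ at a prime, with uniformizer $\pi$, normalized valuation $v$ and residue field $\mathbb F_q$.

**If $v(n)=0$, there is at most one Hopf order.** (Compare [E, §3].) Write two Hopf orders as $\bigoplus\mathcal Ob_s$ and $\bigoplus\mathcal O\pi^{w_s}b_s$. A structure constant $c$ of the first becomes $\pi^\chi c$ in the second, where $\chi$ is the sum of its input weights minus the sum of its output weights.

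In the basis $\pi^{w_s/2}b_s$ over $\mathcal O[\sqrt\pi]$, this constant becomes $\pi^{\chi/2}c$. That number is integral, and it lies in the maximal ideal unless $\chi=0$. So this intermediate lattice is a Hopf order whose reduction is graded by the $w_s$.

The reduction is semisimple and cosemisimple by Maschke's theorem, since $\ell$ and $\lambda$ reduce to integrals with $\epsilon(\ell)=\lambda(1)=n\neq0$. Its automorphism group over $\overline{\mathbb F}_q$ is therefore finite. This forces all $w_s=0$.

**If $v(n)>0$, congruent Hopf orders are isomorphic.** This is an analogue of Maranda's theorem on lattices. Let $z_0,z_1\in\mathcal O^{2n^3}$ be the structure constants $(m,\Delta)$ of two Hopf orders. Suppose that $z=z_1-z_0$ has maximum norm $\eta<|n|^6$.

Since $F(z_0)=F(z_1)=0$, we have $|F'z|\le\eta^2$ at $z_0$. Formulas are integral on a Hopf order. So $\xi=n^{-3}h_1z$ has norm at most $\eta|n|^{-3}<1$, and Lemma 5(a) gives $|z-\partial\xi|\le\eta^2|n|^{-3}$. Also, $(1+\xi)\cdot z_0$ differs from $z_0+\partial\xi$ by at most $|\xi|^2$. Hence
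$$|z_1-(1+\xi)\cdot z_0|\le\eta^2|n|^{-6}.$$
Iterating, we converge to $g\in GL_n(\mathcal O)$ with $g\cdot z_0=z_1$.

Isomorphic Hopf orders differ by an element of $A$, the automorphism group over the algebraic closure. Let $Y$ be the $GL_n$-orbit of $(m,\Delta)$, and put $k=7v(n)$. The number of Hopf orders over $\mathcal O$ is then at most $|A|$ times the number of classes modulo $\pi^k$ that meet $Y\cap\mathcal O^{2n^3}$.

**Counting the classes.** The variety $Y$ is closed and irreducible of dimension $n^2$. Let $\delta$ be its degree. Pull back a generic linear section of codimension $n^2$ to $\{(g,g'):gg'=1\}$. This gives $\delta|A|$ points, cut out by $n^2$ quadrics and $n^2$ cubics. By Bézout's theorem, $\delta|A|\le6^{n^2}$.

For $z_0\in Y\cap\mathcal O^{2n^3}$ and $j\ge0$, the variety $\pi^{-j}(Y-z_0)$ also has dimension $n^2$ and degree $\delta$. Its projective closure over $\mathcal O$ is integral and flat. So its special fibre has pure dimension $n^2$ and degree $\delta$. Cutting successively by coordinate hyperplanes shows that this fibre has at most $\delta q^{n^2}$ affine $\mathbb F_q$-points.

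Thus each class modulo $\pi^j$ contains at most $\delta q^{n^2}$ classes modulo $\pi^{j+1}$ that meet $Y$. The number of Hopf orders over $\mathcal O$ is therefore at most
$$|A|(\delta q^{n^2})^k\le(6q)^{n^2k}\le q^{4n^2k}=q^{28n^2v(n)}.$$
The product of $q^{v(n)}$ over all primes is $n^{[L:\mathbb Q]}$. ∎

## 9. Proof of Theorem 3

If $H$ has a Hopf order, its closed diagrams are integral at every prime. So its scalar basic invariants are algebraic integers. The converse follows from Lemma 4(b), Lemma 11 and Proposition 13.

**Lemma 11.** If all scalar basic invariants are algebraic integers, then so are all closed diagrams.

*Proof.* A closed diagram is the trace of an endomorphism $\Psi$ of some $H^{\otimes k}$, namely a tensor product of structure maps followed by a permutation. Let $\ell^1,\dots,\ell^k$ be copies of $\ell$. By (1), for every $t\ge1$,
$$n^k\operatorname{tr}\Psi^t=\lambda^{\otimes k}\big(\Psi^t(S\ell^1_2\otimes\dots\otimes S\ell^k_2)\cdot(\ell^1_1\otimes\dots\otimes\ell^k_1)\big).$$
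Replace every $S(x)$ by $x_1\cdots x_r$. Use the bialgebra axioms to perform all comultiplications before all multiplications. Any factors $\epsilon(\ell)$ or $\lambda(1)$ equal $\lambda(\ell)$. The right side is then a scalar basic invariant.

Hence $\operatorname{tr}\Psi^t$ is bounded, independently of $t$, in every non-archimedean absolute value. By Vandermonde's determinant, the $t$-th power of each eigenvalue of $\Psi$ is a fixed linear combination of finitely many consecutive traces. These powers are therefore bounded too. So the eigenvalues, and hence $\operatorname{tr}\Psi$, are algebraic integers. ∎

The main point is that the denominators of the Reynolds operator grow only polynomially at each prime.

**Lemma 12.** Let $V=\mathbb C^n$ and $M=\operatorname{lcm}(1,\dots,d+n)$. The equivariant projection of $\operatorname{End}(V^{\otimes d})$ onto its $GL_n$-invariants sends each integer matrix to $M^{-\binom n2}$ times an integer combination of permutations.

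*Proof.* The projection is the expectation of $g^{\otimes d}\otimes\bar g^{\otimes d}$ for a Haar-random $g\in U(n)$. We use Hurwitz's factorization of Haar measure.

For $1\le k<n$, let $g_k$ act on coordinates $k,k+1$ by $\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix}$. Here $|a|^2=t$ and $|b|^2=1-t$, where $t$ has density $(n-k)(1-t)^{n-k-1}$ on $[0,1]$. The phases are uniform, and all choices are independent.

The first column of $g_{n-1}\cdots g_1$ has independent uniform phases, and its squared moduli are uniform on the simplex. So it is uniform on the unit sphere. Multiplying on the right by an independent Haar-random element of $U(n-1)$ therefore gives Haar measure on $U(n)$. By induction, $g$ is a product of $\binom n2$ independent factors of this kind and one diagonal phase.

For each factor, a monomial of degree at most $2d$ in $a,\bar a,b,\bar b$ has expectation either zero or the integral over $[0,1]$ of an integer polynomial of degree less than $d+n$. This lies in $M^{-1}\mathbb Z$. The diagonal phase contributes an integer matrix. By independence, the projection has entries in $M^{-\binom n2}\mathbb Z$.

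Finally, an invariant integer matrix is an integer combination of permutations, by the characteristic-free first fundamental theorem [DP]. ∎

**Proposition 13.** Let $\tau$ be a finite tuple of tensors on $L^n$, where $L$ is a number field. Suppose that its $GL_n$-orbit $Y$ is closed, and that all complete contractions of tensor products of its members are algebraic integers. Then for some finite extension $L'/L$, the tuple $\tau$ is integral with respect to an $\mathcal O_{L'}$-lattice in $(L')^n$.

*Proof.* Let $E$ be the completion of $L$ at a prime above $p$, with ring of integers $\mathcal O$ and uniformizer $\pi$. Normalize $|p|=1/p$. Let $\mathcal R$ be the Reynolds operator on polynomials in the entries of the tuple. It is defined over $\mathbb Q$. Let $b$ bound the number of legs of the members of $\tau$.

A monomial of degree $s$ pairs a product of $s$ members of the tuple with an integral basis tensor. Its average is zero unless this tensor has equally many upper and lower legs, say $d\le bs$ of each. In that case Lemma 12 writes the average as $M^{-\binom n2}$ times an integer combination of complete contractions. The largest power of $p$ dividing $M$ is at most $d+n$. So every polynomial $f$ of degree at most $s$ with coefficients in $\mathcal O$ satisfies
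$$|(\mathcal Rf)(\tau)|\le(bs+n)^{\binom n2}. \tag{7}$$

Let $B\subseteq E[Y]$ be the $\mathcal O$-algebra generated by the coordinates. Suppose that $\pi$ is invertible in $B$. Then some $f$ with coefficients in $\mathcal O$ equals $\pi^{-1}$ on $Y$. Consequently $(\mathcal Rf^t)(\tau)=\pi^{-t}$ for all $t$. This grows exponentially in $t$, contradicting (7).

So $B$ is a flat $\mathcal O$-algebra of finite type with $B/\pi B\ne0$. Such an algebra has a point over the ring of integers of a finite extension $E'/E$. Indeed, completing $B$ $\pi$-adically and inverting $\pi$ gives a nonzero affinoid algebra, and any of its maximal ideals provides such a point. Because $Y$ is closed, this point lies in the orbit of $\tau$. After enlarging $E'$, we get a lattice in $(E')^n$ for which $\tau$ is integral.

The standard lattice already works at all but finitely many primes of $L$. By Krasner's lemma, there is a finite Galois extension $L'/L$ whose completions above the exceptional primes contain the corresponding fields $E'$. Take the $\mathcal O_{L'}$-lattice that has the local lattices just found at those primes and is standard elsewhere. ∎

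Applied to $\tau=(m,\Delta,1,\epsilon,S)$, this lattice is a Hopf order. Theorem 3 follows. ∎
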